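\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\delete}{\backslash}

\title{A Short Proof of the Elastic Elements Theorem\\ for $3$-Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An element $e$ of a $3$-connected matroid $M$ is elastic when $\si(M/e)$ and $\co(M\delete e)$ are both $3$-connected. Drummond, Gershkoff, Jowett, Semple, and Singh proved that a minimal side of a vertical $3$-separation has two elastic elements unless it lies in a $4$-element fan or a $\Theta$-separator. We give a short, self-contained proof of their theorem, using only submodularity and orthogonality.
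\end{abstract}

\section{Introduction}

Let $e$ be an element of a $3$-connected matroid $M$. Call $e$ \emph{contractible} if the simplification $\si(M/e)$ is $3$-connected, and \emph{deletable} if the cosimplification $\co(M\delete e)$ is $3$-connected. Bixby's Lemma~\cite{bix82} guarantees that $e$ has at least one of these properties. When it has both, $e$ is \emph{elastic}. Drummond, Gershkoff, Jowett, Semple, and Singh~\cite{dru21} showed that just two structures can cause a shortage of elastic elements. One is a \emph{$4$-element fan}, the union of a triangle and a triad that share exactly two elements.

The other comes from the matroids $\Theta_n$ of Oxley, Semple, and Vertigan~\cite{oxl00}. For $n\ge 3$, the ground set of $\Theta_n$ consists of disjoint sets $W=\{w_1,\ldots,w_n\}$ and $Z=\{z_1,\ldots,z_n\}$. Its circuits are the $3$-element subsets of $W$, the sets $(Z-\{z_i\})\cup\{w_i\}$, and the sets $(Z-\{z_i\})\cup\{w_j,w_k\}$ with $i$, $j$, and $k$ distinct. Deleting one element of $W$ gives $\Theta_n^-$. If $r(M),r^*(M)\ge 4$, then a \emph{$\Theta$-separator} of $M$ is a union $S$ of a rank-$2$ set and a corank-$2$ set such that $M|S$ or $M^*|S$ is isomorphic to $\Theta_n$ or $\Theta_n^-$ for some $n\ge 3$. Note that $M$ and $M^*$ have the same elastic elements, $4$-element fans, and $\Theta$-separators.

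From now on, we omit the braces around singletons. A partition $(X,e,Y)$ of $E(M)$ is a \emph{vertical $3$-separation} if
$$r(X),r(Y)\ge 3,\qquad e\in\cl(X)\cap\cl(Y),\qquad r(X)+r(Y)-r(M)\le 2.$$
The set $Y\cup e$ is \emph{maximal} if no vertical $3$-separation $(X',e',Y')$ satisfies $Y\cup e\subsetneq Y'\cup e'$ or, equivalently, $X'\subsetneq X$. The purpose of this paper is to give a simpler proof of the main theorem of~\cite{dru21}.

\begin{theorem}
\label{main1}
Let $(X,e,Y)$ be a vertical $3$-separation of a $3$-connected matroid $M$, and suppose that $Y\cup e$ is maximal. Then
\begin{enumerate}[{\rm (i)}]
\item at least two elements of $X$ are elastic; or
\item $X\cup e$ is a $4$-element fan; or
\item some $\Theta$-separator of $M$ contains $X$.
\end{enumerate}
\end{theorem}

As in~\cite{dru21}, applying the theorem on both sides of a separation gives the following.

\begin{corollary}
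\label{main2}
Let $M$ be a $3$-connected matroid. If $|E(M)|\le 6$, then all elements of $M$ are elastic. If $|E(M)|\ge 7$ and $M$ has neither a $4$-element fan nor a $\Theta$-separator, then $M$ has at least four elastic elements.
\end{corollary}

The only earlier proof of Theorem~\ref{main1} that we know is the original one; the splitter theorem of Drummond and Semple~\cite{dru23} uses the result as an input. That proof draws on an analysis of crossing separations by Oxley, Semple, and Whittle~\cite{oxl08}, a lemma of Whittle on rank-$3$ cocircuits~\cite{whi99}, and a lemma of Brettell and Semple on closure and coclosure~\cite{bre14}. It then works through nested cases, determined by the sizes of the intersections of two separations and of the segments that arise.

Our proof needs neither the last two lemmas nor the nested cases, and the part of~\cite{oxl08} that it needs is proved in a few lines. We read maximality as saying that every $3$-separating proper subset of $X$ of rank at least three is closed. This has two consequences. First, every element of a triangle contained in $X$ is deletable (Lemma~\ref{delete}). Second, apart from one exceptional configuration, a non-contractible element of $X$ lies in a triangle of $X$ whose other two elements are contractible (Lemma~\ref{contract}). Here a single rank inequality takes the place of the case analysis. Together, these two facts supply the required pair of elastic elements.

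Several ideas are retained from earlier work. Uncrossing against a maximal separation to produce segments is due to Oxley et al.~\cite{oxl08}. From~\cite{dru21} we take the division according to whether $X$ has a non-contractible element, the passage to a minimal cyclic separation inside $X$, and the way that $\Theta$-separators are found. In particular, Lemma~\ref{segment} is a form of \cite[Lemma~15]{dru21}. Our shorter proof of it rests on Lemma~\ref{cocircuit}, which is a variant of a result of Hall and Mayhew~\cite[Proposition~4.1]{hal08}.

Section~\ref{prelims} collects elementary facts about connectivity, with proofs. Section~\ref{thetasep} shows how non-contractible elements of a segment give rise to a $\Theta$-separator, and Section~\ref{proofs} proves Theorem~\ref{main1} and Corollary~\ref{main2}. For undefined terms, see Oxley~\cite{ox11}.

\section{Preliminaries}
\label{prelims}

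In all of the lemmas, $M$ is a $3$-connected matroid whose ground set $E$ has at least four elements. Thus every circuit and every cocircuit of $M$ has at least three elements.

\subsection*{Connectivity}

For $P\subseteq E$, put
$$\lambda(P)=r(P)+r(E-P)-r(M)=r(P)+r^*(P)-|P|.$$
This function is submodular, and is unchanged by complementation and by duality. The set $P$ is \emph{$3$-separating} if $\lambda(P)\le 2$. By $3$-connectivity, $\lambda(P)\ge 2$ whenever $|P|,|E-P|\ge 2$. Hence, if $P$ and $Q$ are $3$-separating, then $P\cup Q$ is $3$-separating when $|P\cap Q|\ge 2$, and $P\cap Q$ is $3$-separating when $|E-(P\cup Q)|\ge 2$. Using either statement is called \emph{uncrossing}. \emph{Orthogonality} is the fact that a circuit and a cocircuit never share exactly one element. A \emph{segment} is a set of rank two.

\begin{lemma}
\label{line}
If a cocircuit $D$ meets a segment $L$, then $|L-D|\le 1$. If $r(M)\ge 3$, then no segment contains a cocircuit.
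\end{lemma}

\begin{proof}
Any three elements of $L$ form a triangle, so orthogonality gives the first assertion. If $r(M)\ge 3$, then $E-L$ contains a cocircuit, and so $\lambda(L)\ge 2=r(L)$. Thus $E-L$ is spanning, and so it meets every cocircuit.
\end{proof}

\begin{lemma}
\label{guts}
Let $(P,z,Q)$ be a partition of $E$, where $|P|,|Q|\ge 2$ and $P$ is $3$-separating.
\begin{enumerate}[{\rm (i)}]
\item If $z\in\cl(P)$, then $Q$ is $3$-separating and $z\in\cl(Q)$.
\item If $Q$ is $3$-separating, then $z\in\cl(P)$ if and only if $z\in\cl(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts hold because $\lambda(P)=2\le\lambda(Q)$ and
\[
\lambda(Q)-\lambda(P)=\big(r(P\cup z)-r(P)\big)-\big(r(Q\cup z)-r(Q)\big).\qedhere
\]
\end{proof}

\begin{lemma}
\label{cocircuit}
If a $3$-separating set $P$ spans a cocircuit $D$ but does not contain it, then $r(E-P)\le 2$.
\end{lemma}

\begin{proof}
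Otherwise $r(P)<r(M)$. Let $P'=P\cup D$. Then $r(P')=r(P)$, so both $P'$ and $E-P'$ contain cocircuits, and therefore $\lambda(P')\ge 2$. But the hyperplane $E-D$ contains $E-P'$ and does not contain $E-P$. Thus $r(E-P')<r(E-P)$, giving the contradiction $\lambda(P')<\lambda(P)\le 2$.
\end{proof}

\subsection*{Vertical connectivity}

If $(A,x,B)$ is a vertical $3$-separation, then $\lambda(A)=\lambda(B)=2$ and $r(M)=r(A)+r(B)-2\ge 4$. The next lemma is standard; its last part goes back to \cite[Lemma~3.1]{oxl08}.

\begin{lemma}
\label{vertical}
Let $x\in E$.
\begin{enumerate}[{\rm (i)}]
\item A partition $(A,x,B)$ of $E$ is a vertical $3$-separation provided $A$ is $3$-separating, $x\in\cl(A)$, and $r(A),r(B\cup x)\ge 3$.
\item If $(A,x,B)$ is a vertical $3$-separation and $a\in A\cap\cl(B)$, then so is $(A-a,x,B\cup a)$.
\item If $x$ is not contractible, then $M$ has a vertical $3$-separation $(A,x,B)$.
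\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma~\ref{guts}(i). For (ii), that lemma applied to $(B\cup x,a,A-a)$ shows that $A-a$ is $3$-separating and spans $A$. Now use (i).

For (iii), take a $k$-separation of $\si(M/x)$ with $k\in\{1,2\}$. Each side has rank at least $k$ in $M/x$. Restoring the parallel classes gives a partition $(A,B)$ of $E-x$ such that $r(A\cup x),r(B\cup x)\ge k+1$ and $r(A\cup x)+r(B\cup x)-r(M)\le k$. We may assume that $|A|\ge 2$. Then
$$2\le\lambda(A)\le r(A\cup x)+r(B\cup x)-r(M)\le k.$$
So $k=2$ and equality holds throughout. Hence $x\in\cl(A)$, and (i) applies.
\end{proof}

A \emph{cyclic $3$-separation} of $M$ is a vertical $3$-separation of $M^*$. For a partition $(A,x,B)$ of $E$, we have $x\in\cl^*(A)$ if and only if $x\notin\cl(B)$. Also, when $\lambda(A)=2$, we have $r^*(A)\ge 3$ if and only if $A$ is dependent. So $(A,x,B)$ is a cyclic $3$-separation exactly when $A$ and $B$ are dependent $3$-separating sets, neither of which spans $x$.

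\section{Segments and Theta Separators}
\label{thetasep}

Let $L$ be a segment and let $y\in L$. An element $w\in E-L$ is a \emph{partner} of $y$ if $(L-y)\cup w$ is a cocircuit. Segments with partners are essentially the segment-cosegment pairs of~\cite{hal08}. We first check that they yield $\Theta$-separators.

\begin{lemma}
\label{theta}
Suppose that $r(M),r^*(M)\ge 4$, and let $L$ be a segment with $n\ge 3$ elements. Suppose that each $y\in L$, with at most one exception, has a partner $w_y$, and let $W$ be the set of these elements $w_y$. Then $L\cup W$ is a $\Theta$-separator.
\end{lemma}

\begin{proof}
Let $N=M^*|(L\cup W)$. By Lemma~\ref{line}, $L$ is coindependent in $M$. So $L$ is a basis of $N$, and $(L-y)\cup w_y$ is the fundamental circuit of $w_y$. In particular, the elements $w_y$ are distinct. By submodularity,
$$r^*(W)\le r^*(L\cup W)+r^*(E-L)-r^*(M)=\lambda(L)\le 2.$$
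Thus $r^*(W)=2$, and every $3$-element subset of $W$ is a circuit of $N$.

Any circuit $C$ of $N$ that is of neither of these two kinds has exactly two elements in $W$, and so meets $L$. As $|L-C|\le 1$ by Lemma~\ref{line}, and $|C|\le n+1$, we have $C=(L-y)\cup\{w_u,w_v\}$. Here $y$, $u$, and $v$ are distinct, because $C$ contains no fundamental circuit. Conversely, each such set is dependent in $N$ and contains no circuit of the first two kinds, so it is a circuit. Hence $N$ is isomorphic to $\Theta_n$ or $\Theta_n^-$.
\end{proof}

\begin{lemma}
\label{segment}
Suppose that $r(M),r^*(M)\ge 4$. Let $D=K\cup w$ be a cocircuit, where $K$ is a segment with $|K|\ge 3$. If at most one element of $K$ is contractible, then some $\Theta$-separator contains $K$. If, in addition, $K$ is not closed, then some $\Theta$-separator contains $D$.
\end{lemma}

\begin{proof}
Let $L=\cl(K)$. By Lemma~\ref{line}, $w\notin L$ and $|L-K|\le 1$. If $L\ne K$, then $w$ is a partner of the element of $L-K$. So, by Lemma~\ref{theta}, it suffices to find a partner, with respect to $L$, for each non-contractible element $y_1$ of $K$.

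Choose another non-contractible element $y_2$ of $K$. For $i\in\{1,2\}$, take a vertical $3$-separation $(A_i,y_i,B_i)$ with $w\in A_i$. Any set that contains $w$ and spans two elements of $L$ spans $D$. With this in mind, we apply Lemma~\ref{cocircuit} to three choices of $P$.

First take $P=A_i$. As $y_i\in D-A_i$ and $r(B_i)\ge 3$, the set $A_i$ does not span $D$. Therefore $\cl(A_i)\cap L=\{y_i\}$. In particular, $L-y_i\subseteq B_i$ and $A_1\not\subseteq A_2$.

Next take $P=A_1\cup B_2$. This is the union of $A_1\cup y_1$ and $B_2$, which meet in $(A_1-A_2)\cup y_1$, so it is $3$-separating by uncrossing. It contains $w$ and $L-y_2$, but not $y_2$. Hence its complement $(A_2-A_1)\cup y_2$ has rank at most two. The hyperplane $E-D$ contains $A_2-A_1$ but not $y_2$, and so $|A_2-A_1|\le 1$.

Lastly, take $P=A_1\cup A_2$, which is $3$-separating because $|A_1\cap A_2|\ge 2$. This set contains $w$, spans $y_1$ and $y_2$, and avoids $L$. So $E-P$ has rank at most two and contains the rank-$2$ flat $L$. Thus $E-P=L$, and
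$$B_1=(L-y_1)\cup(A_2-A_1).$$
As $A_1\cup y_1$ is not spanning, $B_1$ contains a cocircuit. Since $|A_2-A_1|\le 1$, this cocircuit meets $L$. By Lemma~\ref{line}, it consists of $L-y_1$ and one element outside $L$. That element is a partner of $y_1$.
\end{proof}

\section{Proofs of Theorem~\ref{main1} and Corollary~\ref{main2}}
\label{proofs}

In the next four lemmas, $(X,e,Y)$ is a vertical $3$-separation of $M$ in which $Y\cup e$ is maximal. The first records all that we use about maximality.

\begin{lemma}
\label{closed}
The set $Y\cup e$ is closed, as is every $3$-separating proper subset of $X$ of rank at least three.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{vertical}(ii). Let $P$ be a $3$-separating proper subset of $X$ with $r(P)\ge 3$. If $z\in\cl(P)-P$, then, as $Y\subseteq E-P$, Lemma~\ref{vertical}(i) shows that $(P,z,E-(P\cup z))$ is a vertical $3$-separation. This contradicts maximality.
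\end{proof}

\begin{lemma}
\label{cross}
Let $(A,x,B)$ be a vertical or cyclic $3$-separation such that $x\in X$, $e\in B$, and both $A$ and $B$ meet $X$.
\begin{enumerate}[{\rm (i)}]
\item If $|A\cap Y|\ge 2$, then $(B\cap X)\cup\{x,e\}$ is a segment.
\item The sets $A\cap X$ and $(A\cap X)\cup x$ are $3$-separating.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $P=(B\cap X)\cup x$. Uncrossing $B\cup x$ with $X$ and with $X\cup e$ shows that $P$ and $P\cup e$ are $3$-separating. As $e\in\cl(Y)$, Lemma~\ref{guts}(ii) gives $e\in\cl(P)$. Since $P\subsetneq X$, it follows from Lemma~\ref{closed} that $r(P\cup e)=r(P)=2$.

For (ii), suppose that $B$ avoids $Y$. Then $Y\subseteq A$, so $B\cup x$ is a segment by (i). Thus $r(B)=2$ and $x\in\cl(B)$, which is impossible for either kind of separation. Hence $B-X$ contains $e$ and an element of $Y$. Now uncross $X$ with $A$ and with $A\cup x$.
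\end{proof}

We deal with deletion and contraction in turn.

\begin{lemma}
\label{delete}
Suppose that a circuit $C\subseteq X$ has an element $x$ that is not deletable. Then $C$ is not a triangle, and $M$ has a cyclic $3$-separation $(U,x,V)$ with $U\subseteq X$.
\end{lemma}

\begin{proof}
By the dual of Lemma~\ref{vertical}(iii), there is a cyclic $3$-separation $(A,x,B)$, and we may assume that $e\in B$. Neither $A$ nor $B$ spans $x$, so $C$ meets both. As $x\notin\cl(B)$, Lemma~\ref{cross}(i) implies that $|A\cap Y|\le 1$. So $U=A\cap X$ has at least two elements, and $r(U\cup x)\ge 3$. By Lemmas~\ref{cross}(ii) and~\ref{closed}, the set $U\cup x$ is closed.

If $C=\{x,a,b\}$, with $a\in A$ and $b\in B$, then $b\in\cl(U\cup x)$, a contradiction. So $C$ is not a triangle. Furthermore, $A$ is dependent and has at most one element outside $U$, and such an element is not in $\cl(U)$. Thus $U$ is dependent. So too is $V=E-(U\cup x)$, as it contains $B$. Both $U$ and $V$ are $3$-separating by Lemma~\ref{cross}(ii), and so, by Lemma~\ref{guts}(ii), neither spans $x$. Hence $(U,x,V)$ is a cyclic $3$-separation.
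\end{proof}

\begin{lemma}
\label{contract}
Suppose that $M$ has a vertical $3$-separation $(A,x,B)$ with $x\in X$. Then either
\begin{enumerate}[{\rm (i)}]
\item $X$ contains a triangle with two contractible elements; or
\item $X$ is a cocircuit, and $(X-w)\cup e$ is a segment for some $w\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (ii) fails. We may suppose that $e\in B$ and, by Lemma~\ref{vertical}(ii), that $B\cup x$ is closed. Since $x\notin\cl(Y\cup e)$, both $A$ and $B$ meet $X$.

If $A\cap X=\{w\}$, then $|A\cap Y|\ge 2$, so $(X-w)\cup e$ is a segment by Lemma~\ref{cross}(i). Then $r(X)=3$, so the flat $Y\cup e$ is a hyperplane and (ii) holds. Therefore $|A\cap X|\ge 2$. As $x\in\cl(B)$, Lemmas~\ref{cross}(ii) and~\ref{guts}(ii) give $x\in\cl(A\cap X)$. So, by Lemma~\ref{closed},
$$L=(A\cap X)\cup x$$
is a segment with at least three elements. To obtain (i), we show that every element of $A\cap X$ is contractible.

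Suppose that $x'\in A\cap X$ is not. By Lemma~\ref{vertical}(iii) and the argument just given, there is a vertical $3$-separation $(A',x',B')$ such that $e\in B'$, the set $B'\cup x'$ is closed, and $L'=(A'\cap X)\cup x'$ is a segment with at least three elements. The flat $B\cup x$ avoids $x'$, so it contains at most one element of $L'$. Thus $|L\cap L'|\ge 2$, and $L\cup L'$ is a segment.

Now $F=(X\cup e)-A$ and $F'=(X\cup e)-A'$ are proper flats of $M|(X\cup e)$ containing $e$, and $x'\in F'-F$. Hence $r(F\cap F')\le r(X)-2$. The sets $F\cap F'$ and $Y\cup e$ share $e$ and together cover $E-(L\cup L')$, so submodularity gives
$$r(E-(L\cup L'))\le (r(X)-2)+r(Y)-1=r(M)-1.$$
Thus the segment $L\cup L'$ contains a cocircuit, contrary to Lemma~\ref{line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Assume that at most one element of $X$ is elastic. Recall that $r(M)\ge 4$.

First suppose that $M$ has a vertical $3$-separation $(A,x,B)$ with $x\in X$. By Lemma~\ref{delete}, every element of a triangle contained in $X$ is deletable. So Lemma~\ref{contract}(i) cannot hold, and therefore $X$ is a cocircuit $K\cup w$ for which $K\cup e$ is a segment. If $|K|=2$, then $X\cup e$ is a $4$-element fan. If $|K|\ge 3$, then all elements of $K$ are deletable, so at most one is contractible. Moreover, $K\cup e$ is coindependent by Lemma~\ref{line}, so $r^*(M)\ge 4$. As $K$ is not closed, Lemma~\ref{segment} shows that a $\Theta$-separator contains $X$.

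Now suppose that there is no such separation. Then every element of $X$ is contractible, so at most one is deletable. In particular, $M^*$ has a vertical $3$-separation, and so $r^*(M)\ge 4$.

We claim that $X$ is independent. If not, then Lemma~\ref{delete} gives a cyclic $3$-separation $(U,h,V)$ with $U\subseteq X$. Choose one with $|U|$ minimum, so that $V\cup h$ is maximal in $M^*$. Since $U$ has an element that is not deletable, Lemma~\ref{contract} applies to $(U,h,V)$ in $M^*$. Its first outcome would give two deletable elements of $X$. Hence $U$ is a circuit of $M$, and $Z=(U-w)\cup h$ has corank two for some $w\in U$. The set $Z$ is $3$-separating and spans $w$. It is independent by the dual of Lemma~\ref{line}, so $r(Z)=|U|\ge 3$. Also, $V\cup w$ contains all but at most one element of $Y\cup\{e,w\}$, which has rank at least four because $Y\cup e$ is closed. So $r(V\cup w)\ge 3$. By Lemma~\ref{vertical}(i), $(Z,w,V)$ is a vertical $3$-separation with $w\in X$. This contradiction proves the claim.

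It follows that $r^*(X)=\lambda(X)=2$, that is, $X$ is a segment of $M^*$. Let $C$ be the circuit contained in $X\cup e$. By the dual of Lemma~\ref{line}, $|X-C|\le 1$. If $C=X\cup e$, then Lemma~\ref{segment}, applied in $M^*$ with $K=X$, shows that a $\Theta$-separator contains $X$. Otherwise $C=(X-z)\cup e$ for some $z\in X$. Then $X-z$ has corank two, so it is $3$-separating, and it is not closed. By Lemma~\ref{closed}, $|X-z|=r(X-z)=2$. Thus $X$ is a triad, $C$ is a triangle, and $X\cup e$ is a $4$-element fan.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main2}]
If $|E(M)|\le 3$, then each $\si(M/x)$ and each $\co(M\delete x)$ has at most one element, and so is $3$-connected. We may therefore assume that $|E(M)|\ge 4$ and that some element $x$ is not elastic. By Lemma~\ref{vertical}(iii), after dualising if necessary, $M$ has a vertical $3$-separation $(A,x,B)$. In particular, $|E(M)|\ge 7$. Choose a vertical $3$-separation $(X,e,Y)$ with $X\subseteq A$ and $|X|$ minimum. Then $Y\cup e$ is maximal. If $M$ has neither a $4$-element fan nor a $\Theta$-separator, then Theorem~\ref{main1} gives two elastic elements in $A$. By symmetry, there are two more in $B$.
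\end{proof}

\end{document}
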